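# Two sources, one bit at a time: a short proof of Zimand's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zimand proved that two independent infinite sequences of positive randomness rate compute, by a truth-table reduction, a sequence of effective dimension 1. We give a short, self-contained proof. Each output bit is chosen to bisect the sets of inputs on which the earlier output bits are constant, and the analysis is one telescoping sum. The proof needs no decomposition into blocks, no conditional independence, no induction on complexities and no interpolation between block boundaries. It also gives more: the reduction does not need to know the rate, and the first $m$ output bits have complexity $m-O(\log m)$.

## 1. Background and result

Let $C$ denote plain Kolmogorov complexity, and let $x{\restriction}n$ be the first $n$ bits of $x$. Logarithms are binary. A sequence $x\in\{0,1\}^\infty$ has *randomness rate* $\tau$ if $C(x{\restriction}n)\ge\tau n$ for all large $n$. Its *effective dimension* is $\dim x=\liminf_n C(x{\restriction}n)/n$. Sequences $x,y$ are *independent* if
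$$C(x{\restriction}n\;\,y{\restriction}n')\ \ge\ C(x{\restriction}n)+C(y{\restriction}n')-O(\log n+\log n').$$
A *truth-table reduction* is an oracle algorithm that halts on all inputs with all oracles.

**Zimand's theorem** [9, Theorem 1.1]. *There is a truth-table reduction $f$, uniform in a rational $\tau\in(0,1]$, such that whenever $x,y$ are independent and have randomness rate $\tau$, the sequence $f(\tau,x,y)$ has randomness rate $1-\delta$ for every $\delta>0$.*

### Previous work

One source is not enough: Miller [7] constructed a sequence of dimension $1/2$ that computes no sequence of higher dimension. For two sources, Zimand [10] later showed that for fixed $\tau,\delta>0$ one can reach rate $1-\delta$ even if the length-$n$ prefixes share $\alpha n$ bits of information, for a small $\alpha=\alpha(\tau,\delta)>0$. See [2, Chapter 13] and [11] for expositions.

The proofs of the theorem that I know all follow the plan of [9], which builds on Fortnow et al. [3]:

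1. Cut the sources into blocks that are complex given the earlier blocks.
2. Show that corresponding blocks remain complex and independent given the earlier blocks of both sources.
3. Extract from each pair of blocks using a balanced table.
4. Add up the complexities of the output blocks by induction.
5. Treat separately the prefixes that end inside an output block.

### What is new

**Theorem 1.** *There is a single truth-table reduction $f$ such that, whenever $x,y$ are independent and each has some positive randomness rate, $z=f(x,y)$ satisfies*
$$C(z{\restriction}m)\ \ge\ m-O(\log m).$$

The implied constant may depend on $x$ and $y$. Theorem 1 contains Zimand's theorem, with a reduction that ignores $\tau$. The error term has the optimal order, since every sequence $z$ has $C(z{\restriction}m)\le m-\log m+O(1)$ for infinitely many $m$ [5].

The main contribution is the proof. It bounds the complexity of a whole output prefix by a single counting argument, so stages 1, 2, 4 and 5 disappear. Section 5 shows that changing one parameter also gives the theorem of [10], and answers a question of [9] about sources of sublinear complexity.

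## 2. Two textbook facts

We freely use two basic observations. First, for any $w$ and any integer $t\ge0$, fewer than $2^t$ strings $u$ have $C(u\mid w)<t$. Second, an element of an enumerable set can be described by its index in the enumeration. Beyond these we need only the following standard facts, whose proofs are included for completeness.

**Fact A (Chernoff bound).** *If $S$ is a sum of at most $N$ independent uniform signs $\pm1$ and $t>0$, then $\Pr[\,|S|>t\,]\le 2e^{-t^2/(2N)}$.*

*Proof.* We have $\mathbb E\,e^{\pm\lambda S}\le(\cosh\lambda)^N\le e^{N\lambda^2/2}$. Apply Markov's inequality with $\lambda=t/N$. ∎

**Fact B (Kolmogorov–Levin [8]).** *If $w$ is a prefix of a string $u$ of length $n\ge2$, then $C(u\mid w)\le C(u)-C(w)+O(\log n)$.*

*Proof.* Let $t=C(u)$, and let $T$ be the set of $n$-bit strings of complexity at most $t$. Choose the integer $j\ge0$ for which the number of extensions of $w$ in $T$ lies in $[2^j,2^{j+1})$. Indexing these extensions gives $C(u\mid w)\le j+O(\log n)$. At most $2^{t+1-j}$ strings of length $|w|$ have $2^j$ or more extensions in $T$, and they can be enumerated from $n,t,j,|w|$. So $C(w)\le t-j+O(\log n)$. Add the two inequalities. ∎

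## 3. Proof of Theorem 1

For a sequence or a sufficiently long string $u$, write $u[k]=u{\restriction}k^2$. In particular, $u[0]$ is empty.

### Step 1. The reduction

We define maps $F_k$ that colour each pair of $k^2$-bit strings with a $k$-bit string. The only value of $F_0$ is the empty string. For $k\ge1$, the colour $F_k(u,v)$ is $F_{k-1}(u[k-1],v[k-1])$ followed by one new bit. The new bits are chosen so that:

> $(*)$ For every $w\in\{0,1\}^{k-1}$ and all sets $U,V\subseteq\{0,1\}^{k^2}$ of size at most $2^{6k}$, the numbers of pairs in $U\times V$ with colour $w0$ and with colour $w1$ differ by at most $2^{11k}$.

To see that this is possible, choose the new bits independently and uniformly at random. For fixed $w,U,V$, the difference in $(*)$ is a sum of at most $2^{12k}$ independent signs. By Fact A, its absolute value exceeds $2^{11k}$ with probability at most $2\exp(-2^{10k-1})$. There are at most $2^{k^2 2^{6k}}$ nonempty choices for each of $U$ and $V$. Hence $(*)$ fails with probability at most
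$$2^{\,k+2k^2 2^{6k}}\exp(-2^{10k-1})<1,$$
because $k+2k^2 2^{6k}\le 3k^2 2^{6k}\le 2^{10k-1}$ for all $k\ge1$.

Condition $(*)$ is decidable, so we take the first choice of new bits that satisfies it. Define $z=f(x,y)$ by
$$z{\restriction}k=F_k(x[k],y[k])\qquad(k=0,1,2,\dots).$$
These strings extend one another, and their computation halts for all $x,y$. Thus $f$ is a truth-table reduction.

### Step 2. Two sets containing the inputs

Let $x,y$ be as in the theorem, and fix $m\ge2$. Implied constants below do not depend on $k$ or $m$.

Since $x$ has positive rate, $C(x[k])\ge 6k-O(1)$ for all $k$. By Fact B,
$$C(x[m]\mid x[k])\ \le\ C(x[m])-6k+O(\log m)\qquad(0\le k\le m).$$
So there is an integer $a\le C(x[m])+O(\log m)$ such that $x[m]$ belongs to
$$A=\bigl\{u\in\{0,1\}^{m^2}:\ C(u\mid u[k])<a-6k\ \text{ for all } k=0,\dots,m\bigr\}.$$
In particular, $a>6m$. The set $A$ can be enumerated from $m$ and $a$. Counting programs shows that, for $0\le k\le m$,
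$$\text{each $k^2$-bit string has at most $2^{a-6k}$ extensions in $A$.}\tag{1}$$
For $k=0$ this says that $|A|\le2^a$.

Define an integer $b$ and a set $B\ni y[m]$ in the same way from $y$.

### Step 3. Each output bit halves the candidates

For $0\le k\le m$, let
$$G_k=\{(u,v)\in A\times B:\ F_k(u[k],v[k])=z{\restriction}k\}.$$
Then $A\times B=G_0\supseteq G_1\supseteq\dots\supseteq G_m$. We claim that
$$2|G_k|-|G_{k-1}|\ \le\ 2^{a+b-k}\qquad(1\le k\le m).\tag{2}$$

Fix $k$. Sort $A$ lexicographically and deal it cyclically, like a deck of cards, into $2^{a-6k}$ piles. Each pile receives at most $2^{6k}$ strings. Strings with the same prefix $u[k]$ are consecutive in the deck, so by (1) they land in different piles. Deal $B$ into $2^{b-6k}$ piles in the same way.

Let $P$ be a pile of $A$ and $Q$ a pile of $B$. The map $(u,v)\mapsto(u[k],v[k])$ is a bijection from $P\times Q$ onto a rectangle $U\times V$ as in $(*)$. Under this bijection, members of $G_k$ correspond to the pairs of colour $z{\restriction}k$. Members of $G_{k-1}\setminus G_k$ correspond to the pairs whose colour is $z{\restriction}k$ with its last bit flipped. By $(*)$,
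$$|G_k\cap(P\times Q)|-|(G_{k-1}\setminus G_k)\cap(P\times Q)|\ \le\ 2^{11k}.$$
Summing over the $2^{a+b-12k}$ pairs of piles gives (2).

Now multiply (2) by $2^{k-1}$ and sum over $k=1,\dots,m$. The sum telescopes to $2^m|G_m|-|G_0|\le m\,2^{a+b-1}$. Since $|G_0|\le2^{a+b}$ and $m\ge2$,
$$|G_m|\ \le\ m\,2^{a+b-m}.\tag{3}$$

### Step 4. Describing the inputs

The set $G_m$ contains $(x[m],y[m])$ and can be enumerated from $z{\restriction}m$, $a$ and $b$. So this pair is described by a shortest program for $z{\restriction}m$, the numbers $a,b=O(m^2)$, and an index in $G_m$. By (3),
$$
\begin{aligned}
C(x[m]\,y[m])&\le C(z{\restriction}m)+a+b-m+O(\log m)\\
&\le C(z{\restriction}m)+C(x[m])+C(y[m])-m+O(\log m).
\end{aligned}\tag{4}
$$
By independence, the left side is at least $C(x[m])+C(y[m])-O(\log m)$. Therefore $C(z{\restriction}m)\ge m-O(\log m)$. ∎

## 4. Comparison and credit

The table matches the ten lemmas of Zimand's proof, numbered as in the arXiv version of [9], with the proof above.

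| Task | In [9] | Here |
|---|---|---|
| Split the sources into conditionally complex blocks | Lemmas 4.1, 4.2 | Not needed |
| Transfer independence to blocks, given earlier blocks | Lemmas 4.4–4.7 | Not needed |
| Find a table balanced on small rectangles | Lemma 4.9 | Step 1 |
| Pass to large sets and count descriptions | Lemmas 4.10, 4.11 | Steps 2–4 |
| Add up block complexities and interpolate | Lemma 4.12 | Not needed |

The two remaining tasks are the ones already needed to extract from two *finite strings*. Passing to infinite sequences now costs only one application of Fact B to each source and a telescoping sum. Independence is used once, in the last line, and only for prefixes of equal length.

The saving comes from iterating on cardinalities instead of complexities. Each use of the chain rule for complexity loses a logarithmic term, so an induction on complexities has to advance by long blocks. In (2), the error made at step $k$ is halved at every later step. All the errors together cost a factor of $m$, which is only $\log m$ bits.

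Several ingredients are borrowed:

- Random tables balanced on rectangles go back to Chor and Goldreich [1]. Dealing into piles is a discrete form of their reduction to flat distributions.
- Step 4 is the standard argument that extractors extract Kolmogorov complexity [3, 9], in the direct form given in [11].
- Replacing a string by the set of all strings obeying the same conditional complexity bounds is a familiar device from the study of information inequalities [4].
- Repeated halving by balanced colourings is standard in discrepancy theory [6].

What I believe to be new is the nested bisection condition $(*)$, combined with a single set satisfying (1) at all scales.

## 5. Further consequences of the same proof

This section is not needed for Zimand's theorem. Put
$$D(n)=C(x{\restriction}n)+C(y{\restriction}n)-C(x{\restriction}n\;\,y{\restriction}n).$$

**Theorem 2.** *Let $(n_k)_{k\ge1}$ be a computable nondecreasing sequence of integers with $k\le n_k\le2^k$. There is a truth-table reduction $f$, uniform in a program for $(n_k)$, with the following property. If $C(x{\restriction}n_k)\ge6k$ and $C(y{\restriction}n_k)\ge6k$ for all large $k$, then $z=f(x,y)$ satisfies*
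$$C(z{\restriction}m)\ \ge\ m-D(n_m)-O(\log n_m).$$

*Proof.* Repeat Section 3 with $n_k$ in place of $k^2$, taking $n_0=0$. Step 1 needs only $k+2n_k2^{6k}\le2^{10k-1}$, which follows from $k\le n_k$ and $6n_k\le 6\cdot2^k\le16^k$. In Step 2, the bound $C(x[k])\ge6k-O(1)$ holds by hypothesis, and likewise for $y$. Step 3 is unchanged. Every $O(\log m)$ becomes $O(\log n_m)$, since $m\le n_m$ and $a,b=O(n_m)$. Inequality (4), which does not use independence, is then the assertion. ∎

**Corollary 3 (linear dependence).** *There is a truth-table reduction $f$, uniform in a rational $\tau\in(0,1]$, with the following property. If $x,y$ have randomness rate $\tau$ and $D(n)\le\alpha n$ for all large $n$, then*
$$\dim f(\tau,x,y)\ge1-\lceil6/\tau\rceil\,\alpha.$$
*In particular, $D(n)=o(n)$ suffices for dimension 1.*

*Proof.* Apply Theorem 2 with $n_k=\min(\lceil6/\tau\rceil k,\,2^k)$. ∎

This recovers the theorem of [10] on sequences, with a reduction that no longer depends on $\delta$.

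At the end of [9], Zimand asked whether a result like his theorem holds for sources of less than linear complexity. For such sources he stated a version in which only infinitely many output prefixes are complex. The full conclusion holds under any computable superlogarithmic lower bound.

**Corollary 4 (sublinear sources).** *Let $g:\mathbb N\to\mathbb N$ be computable with $g(n)/\log n\to\infty$. There is a truth-table reduction $f$ such that $\dim f(x,y)=1$ whenever $x,y$ are independent and $C(x{\restriction}n),\,C(y{\restriction}n)\ge g(n)$ for all large $n$.*

*Proof.* Let $r_k$ be the least $n\ge k$ with $g(n)\ge6k$. This sequence is computable and nondecreasing. For each $\varepsilon>0$, the number $n=\lceil2^{\varepsilon k}\rceil$ meets both conditions once $k$ is large, so $\log r_k=o(k)$. Apply Theorem 2 with $n_k=\min(r_k,2^k)$, which equals $r_k$ for large $k$. Independence gives $D(n_m)\le O(\log n_m)$, and hence $C(z{\restriction}m)\ge m-o(m)$. ∎

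## References

[1] B. Chor and O. Goldreich. Unbiased bits from sources of weak randomness and probabilistic communication complexity. *SIAM J. Comput.* 17 (1988), 230–261.

[2] R. Downey and D. Hirschfeldt. *Algorithmic Randomness and Complexity.* Springer, 2010.

[3] L. Fortnow, J. Hitchcock, A. Pavan, N. V. Vinodchandran and F. Wang. Extracting Kolmogorov complexity with applications to dimension zero-one laws. *ICALP 2006*, 335–345.

[4] D. Hammer, A. Romashchenko, A. Shen and N. Vereshchagin. Inequalities for Shannon entropy and Kolmogorov complexity. *J. Comput. System Sci.* 60 (2000), 442–464.

[5] P. Martin-Löf. Complexity oscillations in infinite binary sequences. *Z. Wahrscheinlichkeitstheorie verw. Gebiete* 19 (1971), 225–230.

[6] J. Matoušek. *Geometric Discrepancy.* Springer, 1999.

[7] J. S. Miller. Extracting information is hard: a Turing degree of non-integral effective Hausdorff dimension. *Adv. Math.* 226 (2011), 373–384.

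[8] A. K. Zvonkin and L. A. Levin. The complexity of finite objects and the development of the concepts of information and randomness by means of the theory of algorithms. *Russian Math. Surveys* 25:6 (1970), 83–124.

[9] M. Zimand. Two sources are better than one for increasing the Kolmogorov complexity of infinite sequences. arXiv:0705.4658 (2007).

[10] M. Zimand. Extracting the Kolmogorov complexity of strings and sequences from sources with limited independence. *STACS 2009*, 697–708. arXiv:0902.2141.

[11] M. Zimand. Possibilities and impossibilities in Kolmogorov complexity extraction. arXiv:1104.0872 (2011).
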